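\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Signatures of circular units and Dirichlet $L$-values modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Circular unit; Signature rank; Dirichlet $L$-value; Non-vanishing modulo a prime}

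\begin{document}

\begin{abstract}
We prove that the signatures of the circular units of $\BQ(\zeta_m)^+$ span a space of dimension at least $m^{2/3}/(\log m)^3$ for every large $m$. Thus the unit signature rank of real cyclotomic fields grows at least like a power of the conductor, where the general bound of Dummit, Dummit and Kisilevsky is logarithmic. The same argument shows that $L(1-k,\lambda\chi)$ is an $\ell$-adic unit for at least $m^{2/3}/(\log m)^3$ characters $\chi$ modulo $m$, under the usual coprimality conditions. This passes the exponent $1/2$ of Burungale and Sun. The proof resembles the method by which Ng, Rowell, Wang and Zhang separate the signatures of modular categories.
\end{abstract}

\maketitle

\section{Introduction}

A unit of a totally real number field is positive or negative at each real place. The sign vectors of the units form a vector space over $\BF_2$. Its dimension, the \emph{unit signature rank}, determines the ratio of the narrow class number to the ordinary one. In the real cyclotomic field $K_m=\BQ(\zeta_m)^+$, the circular units supply explicit sign vectors. We write $\rho(m)$ for the dimension of their span, so that $\rho(m)\le\varphi(m)/2$. Equality holds when $m$ is a power of $2$, by a theorem of Weber. For a prime $m$, it holds exactly when the class number of $\BQ(\zeta_m)$ is odd (cf. \cite{Dummit}). The defect can be arbitrarily large \cite{DK}, but one expects it to be a small fraction of the degree.

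The known lower bounds are far from this expectation. Dummit, Dummit and Kisilevsky \cite{DDK} proved that $\rho(m)$ tends to infinity, by means of a bound that is logarithmic in $m$. They also showed that the unit signature rank is nearly maximal along certain cyclotomic towers. For a prime conductor $p$, we recall a bound of size $p^{1/4+o(1)}$ due to Shparlinski, which we quote from memory and do not use. We know of no earlier bound by a power of $m$ that is valid for all $m$.

There is a parallel problem for an odd prime $\ell$: for how many characters $\chi$ modulo $m$ is the value $L(0,\chi)$, or more generally $L(1-k,\lambda\chi)$, nonzero modulo a prime above $\ell$? When $m$ runs through the powers of a fixed prime, the basic result is Washington's theorem \cite{Wa78}, which Sinnott \cite{Sinnott} reproved using rational functions. For a general modulus, and in particular for a large prime, the best result we know is that of Burungale and Sun \cite{BS}. Their lower bound for the number of such characters is essentially $m^{1/2}$.

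Our method has a parallel in a different subject. Ng, Rowell, Wang and Zhang \cite{NRWZ} study the Witt group of braided fusion categories through the signature of the square root of the dimension. In their examples this number is built from sines of rational angles, and they prove the independence of infinitely many such signatures in two steps \cite[Section 6]{NRWZ}. First, they evaluate at automorphisms $\sigma_a$ for which the ratio of $a$ to the relevant modulus lies just beside an integer, so that the signs of the sines fall into explicit blocks. Second, they use pairwise coprime moduli to find an automorphism which detects one signature and none of the others. This gives one new signature for each conductor.

We need many signatures of a single conductor, and our coprime moduli are the denominators of the nearby fractions. Consider the automorphisms $\sigma_a$ with
$$
\frac am=\frac uq+\frac{s}{qm},\qquad q\text{ prime},\quad q,s\approx m^{1/3}.
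$$
As $x$ increases, the sign of $\sin(\pi ax/m)$ follows a periodic pattern that depends only on $u/q$. It first departs from this pattern at an integer $x\approx m^{2/3}$ which almost determines the pair $(s,q)$. The departures therefore form a triangular system, while the periodic patterns are too few to cancel it. The first departure is closely related to the least denominator of a fraction in a short interval. The mean size of such denominators was studied in \cite{KM,BM}; what matters here is that they take many distinct values.

We prove in Theorem \ref{thm:sig} that
$$
\rho(m)\ \ge\ \frac{m^{2/3}}{(\log m)^3}
$$
for all large $m$, and that $\rho(p)\gg p^{2/3}/\log p$ for large primes $p$. In Theorem \ref{thm:L} we obtain the same bounds for the number of $\chi$ such that $L(1-k,\lambda\chi)$ is an $\ell$-adic unit, uniformly in $\ell$. For prime conductors there are two refinements. The first $p^{4/7-\epsilon}$ standard circular units have independent signatures (Theorem \ref{thm:initial}), and $\rho(p)\ge p^{0.707}$ for infinitely many $p$ (Theorem \ref{thm:limsup}). These results establish polynomial growth for all conductors and pass the square root in both problems. They do not reach the expected order of magnitude $\varphi(m)$, which remains open.

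Section 2 collects the formulas and estimates that we use. In Section 3 we introduce a family of matrices which governs both problems, and we bound its rank over an arbitrary field. Section 4 treats circular units, and Section 5 treats $L$-values and class groups.

We write $\zeta_m=e^{2\pi i/m}$ and $U_m=\{1\le a\le m:\gcd(a,m)=1\}$. For $a\in U_m$, the automorphism $\sigma_a$ sends $\zeta_m$ to $\zeta_m^a$. The number of distinct prime factors of $n$ is $\omega(n)$, and $\{z\}=z-\fl z$. We always assume $m\ge3$, and we set $z^0=1$ for every $z$.

\section{Preliminaries}

\subsection{Circular units and their signatures}
The \emph{signature} of $\alpha\in K_m^\times$ is the function $\sigma\mapsto\sgn\sigma(\alpha)$ on $\Gal(K_m/\BQ)$. We identify $\{\pm1\}$ with $\BF_2$. A \emph{circular unit} of $K_m$ is a unit of $K_m$ which lies in the multiplicative group generated by $\pm\zeta_m$ and the numbers $1-\zeta_m^j$, $0<j<m$. We will only use the elements
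$$
\xi_x=(-1)^{x-1}\,\frac{\sin(\pi x/m)}{\sin(\pi/m)},\qquad x\in U_m .
$$
Let $r(m)$ denote the rank over $\BF_2$ of the matrix $\bigl(\fl{ax/m}\bigr)_{a,x\in U_m}$.

\begin{lem}\label{lem:sign}
Each $\xi_x$ is a circular unit of $K_m$, and
\begin{equation}\label{eq:sign}
\sgn\sigma_a(\xi_x)=(-1)^{\fl{ax/m}+a(x-1)}\qquad(a,x\in U_m).
\end{equation}
In particular, $\rho(m)\ge r(m)-1$.
\end{lem}
\begin{proof}
Put $\eta=-e^{\pi i/m}$. Then $\eta^2=\zeta_m$ and $\xi_x=\eta^{1-x}(1-\zeta_m^x)/(1-\zeta_m)$. If $m$ is odd then $\eta^m=1$, and if $m$ is even then $1-x$ is even. In both cases $\eta^{1-x}$ is an $m$-th root of unity. Hence the real number $\xi_x$ is a circular unit, and
$$
\sigma_a(\xi_x)=\eta^{a(1-x)}\frac{1-\zeta_m^{ax}}{1-\zeta_m^a}=(-1)^{a(x-1)}\frac{\sin(\pi ax/m)}{\sin(\pi a/m)} .
$$
The denominator is positive, and $\sgn\sin(\pi z)=(-1)^{\fl z}$ for $z\notin\BZ$. This gives \eqref{eq:sign}. The last assertion follows because the matrix $(a(x-1))_{a,x}$ has rank at most one.
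\end{proof}

\subsection{Dirichlet $L$-values}
For a Dirichlet character $\psi$ modulo $M$, not necessarily primitive, $L(s,\psi)$ is the continuation of $\sum_{n\ge1}\psi(n)n^{-s}$. Fix $k\ge1$, let $B_k$ be the Bernoulli polynomial, and put
$$
P(z)=\bigl(B_k(z)-B_k(0)\bigr)/k .
$$

\begin{lem}\label{lem:P}
\begin{itemize}
\item[(a)] For every prime $\ell$, we have $P(\BZ_\ell)\subseteq\BZ_\ell$.
\item[(b)] For real $z>0$, we have $P(\{z\})=P(z)-\sum_{0<y\le z}(z-y)^{k-1}$, where $y$ runs over integers.
\item[(c)] If $\psi$ is a non-principal character modulo $M$, then
$$
L(1-k,\psi)=-M^{k-1}\sum_{n\bmod M}\psi(n)P(\{n/M\}).
$$
\end{itemize}
\end{lem}
\begin{proof}
We have $P(0)=0$ and $P(z+1)-P(z)=z^{k-1}$. This gives (b). It also shows that $P$ takes integer values on the nonnegative integers, so (a) follows by density. For (c), write $L(s,\psi)=M^{-s}\sum_{n=1}^M\psi(n)\zeta(s,n/M)$. Then use the formula $\zeta(1-k,z)=-B_k(z)/k$ for $0<z\le1$ \cite[Theorem 4.2]{Wa}, together with $\sum_n\psi(n)=0$.
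\end{proof}

\subsection{Arithmetic estimates}\label{ss:est}
Let $J(w)$ be the least positive integer with the following property: if one residue class is removed modulo each of at most $w$ distinct primes, then among any $J(w)$ consecutive integers at least one survives. By the Chinese remainder theorem, this is the maximum of Jacobsthal's function on the integers with at most $w$ prime factors. Iwaniec \cite{Iw} proved that $J(w)\ll(w\log w)^2$ for $w\ge2$. Since $\omega(n)\ll\log n/\log\log n$, it follows that
\begin{equation}\label{eq:J}
J(\omega(n)+1)\ll(\log n)^2\qquad(n\ge3).
\end{equation}
We also use the prime number theorem and the standard bounds $2^{\omega(m)}=m^{o(1)}$ and $m/\varphi(m)\ll\log\log m$.

The following consequence of Weil's bound for Kloosterman sums (cf. \cite{Sh}) is needed only for Theorem \ref{thm:initial}. If $\gcd(c,n)=1$ and $1\le T\le n$, then for every $\delta>0$,
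\begin{equation}\label{eq:hyp}
\#\{(t,q)\in\BZ^2: 1\le t,q\le T,\ tq\equiv c\bmod n\}=\frac{\varphi(n)}{n^2}T^2+O_\delta(n^{1/2+\delta}).
\end{equation}

\section{The rank of the matrices $H_m$}

Throughout this section, $R$ is a field, $k$ and $f$ are positive integers, and $g:\BZ\to R$ is a function such that $g(y)\ne0$ whenever $\gcd(y,f)=1$. The modulus $m$ is coprime to $f$. If $k\ge2$, we also assume that $fm\ne0$ in $R$. We put $J=J(\omega(fm)+1)$.

\begin{defn}
Let $H_m$ be the matrix over $R$ with entries
$$
H_m(a,x)=\sum_{0<y\le fax/m}g(y)\,(fax-my)^{k-1}\qquad(a,x\in U_m).
$$
\end{defn}

When $k=f=1$ and $g=1$, we have $H_m(a,x)=\fl{ax/m}$. This case contains all the ideas, and it is the only one needed for circular units.

\subsection{Rows near a fraction}
Let $q$ be a prime not dividing $m$, and let $s$ be an integer with $2\le s<m$ and $\gcd(s,qm)=1$. There is a unique $a\in U_m$ with $fqa\equiv s\pmod m$. Put $u=(fqa-s)/m$, so that
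\begin{equation}\label{eq:near}
\frac{fa}{m}=\frac uq+\frac{s}{qm}.
\end{equation}
We have $-1<u<fq$, and $u\ne0$ because $q\nmid s$. By \eqref{eq:near}, the row $H_m(a,\cdot)$ is the sum of the two vectors in $R^{U_m}$ given by
\begin{align*}
A_{s,q}(x)&=\sum_{0<y\le ux/q}g(y)\,(fax-my)^{k-1},\\
E_{s,q}(x)&=\sum_{y:\ 0<qy-ux\le sx/m}g(y)\,(fax-my)^{k-1}.
\end{align*}

\begin{lem}\label{lem:AE}
\begin{itemize}
\item[(a)] For fixed $q$, the vectors $A_{s,q}$ span a space of dimension at most $kfq$.
\item[(b)] Let $x\in U_m$ with $x<2m/s$. Then $E_{s,q}(x)=0$ unless $sx-m=qt$ for a positive integer $t$. In that case, $y=(ux+1)/q$ is an integer and $E_{s,q}(x)=g(y)\,t^{k-1}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By the binomial theorem, $A_{s,q}=\sum_{i=0}^{k-1}a^i\beta_i$, where the vectors $\beta_i$ depend only on $q$ and $u$. There are fewer than $fq$ possible values of $u$.

(b) Since $sx/m<2$, the only possible term of $E_{s,q}(x)$ has $qy-ux=1$. It is present if and only if $sx\ge m$ and $q\mid ux+1$. Here $sx\ne m$, because $s\ge2$ is coprime to $m$. Since $um\equiv-s\pmod q$, we have $m(ux+1)\equiv m-sx\pmod q$. Thus $q\mid ux+1$ if and only if $q\mid sx-m$. Finally, if $qy-ux=1$, then
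$$
q(fax-my)=(um+s)x-m(ux+1)=sx-m ,
$$
so that $fax-my=t$.
\end{proof}

\begin{remark}
For example, $35/101=1/3+4/303$, which corresponds to $s=4$ and $q=3$. The sequences $\fl{35x/101}$ and $\fl{x/3}$ first differ at $x=26$, where $sx-m=3$.
\end{remark}

\subsection{A triangular system}
The \emph{pivot} of a nonzero vector in $R^{U_m}$ is the least $x\in U_m$ at which it does not vanish. Vectors with distinct pivots are linearly independent.

\begin{lem}\label{lem:pivot}
If $Jqs<m$, then $E_{s,q}\ne0$, and its pivot $x$ satisfies
$$
0<sx-m\le Jqs\qquad\text{and}\qquad q\mid sx-m .
$$
\end{lem}
\begin{proof}
Let $x_0$ be the least integer greater than $m/s$ with $q\mid sx_0-m$. Since $q\nmid s$, it exists and $x_0\le m/s+q$. Put $t_0=(sx_0-m)/q$ and $y_0=(ux_0+1)/q$. These are integers, and $0<t_0\le s$. For $j\ge0$, set
$$
x_j=x_0+jq,\qquad t_j=t_0+js,\qquad y_j=y_0+ju .
$$
Then $sx_j-qt_j=m$ and $qy_j-ux_j=1$. We exclude the following values of $j$.
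\begin{itemize}
\item For each prime $p\mid m$, those with $p\mid x_j$. They form one class modulo $p$, since $p\ne q$.
\item For each prime $p\mid f$, those with $p\mid y_j$. They form at most one class modulo $p$, since $qy_0-ux_0=1$ shows that $p$ does not divide both $y_0$ and $u$.
\item If $k\ge2$ and $R$ has characteristic $p>0$, those with $p\mid t_j$. They form at most one class modulo $p$, since $sx_0-qt_0=m$ shows that $p$ does not divide both $t_0$ and $s$.
\end{itemize}
The primes in this list are distinct, and there are at most $\omega(fm)+1$ of them. Hence some $j$ with $0\le j<J$ is not excluded. For this $j$ we have
$$
0<sx_j-m=qt_j\le Jqs<m ,
$$
so $x_j<2m/s\le m$ and $x_j\in U_m$. By Lemma \ref{lem:AE}(b), $E_{s,q}(x_j)=g(y_j)t_j^{k-1}\ne0$. The pivot is therefore at most $x_j$, and the same lemma gives the stated properties.
\end{proof}

\begin{prop}\label{prop:main}
Let $Q,S\ge2$ be real numbers such that
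\begin{equation}\label{eq:QS}
JQS^2\le m\qquad\text{and}\qquad 8JS<Q^2 .
\end{equation}
Let $\QQ$ be the set of primes in $(Q/2,Q]$ that do not divide $m$. For $q\in\QQ$, let $\cS_q$ be the set of integers in $[2,S]$ coprime to $qm$, and let $b(q)$ be the dimension of the span of the vectors $A_{s,q}$, $s\in\cS_q$. Then
$$
\rank H_m\ \ge\ \sum_{q\in\QQ}\Bigl(\tfrac12|\cS_q|-b(q)\Bigr).
$$
\end{prop}
\begin{proof}
For $q\in\QQ$ and $s\in\cS_q$, we have $Jqs\le JQS\le m/S<m$. So $E_{s,q}$ is defined and Lemma \ref{lem:pivot} applies. We claim that an integer $x$ is the pivot of $E_{s,q}$ for at most two pairs $(s,q)$.

Indeed, suppose that $x$ is the pivot for $(s,q)$. Then $x>m/S\ge JQS$, and $sx$ is a multiple of $x$ in the interval $(m,m+JQS]$. This interval is shorter than $x$, so $x$ determines $s$. Next, $q$ is a prime divisor of the positive integer $sx-m$, and
$$
sx-m\le JQS<(Q/2)^3 .
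$$
Such an integer has at most two prime divisors greater than $Q/2$. This proves the claim.

It follows that the vectors $E_{s,q}$ span a space of dimension at least $\frac12\sum_q|\cS_q|$. Each $E_{s,q}$ is a row of $H_m$ minus $A_{s,q}$. Hence this dimension is at most $\rank H_m+\sum_qb(q)$.
\end{proof}

\subsection{The lower bound}
We now choose $S$ just large enough for the triangular system to outweigh the vectors $A_{s,q}$.

\begin{thm}\label{thm:rank}
There are positive constants $m_0$ and $c$, depending only on $k$ and $f$, such that for $m\ge m_0$,
$$
\rank H_m\ge\frac{2\,m^{2/3}}{(\log m)^3},
$$
and $\rank H_m\ge c\,m^{2/3}/\log m$ if $m$ is prime.
\end{thm}
\begin{proof}
In this proof, all implied constants and all thresholds for $m$ depend only on $k$ and $f$. Put $\kappa=m/\varphi(m)$ and
$$
Q=\Bigl(\frac{m}{(8kf\kappa)^2J}\Bigr)^{1/3},\qquad S=8kf\kappa\,Q .
$$
By Section \ref{ss:est}, $\kappa\ll\log\log m$ and $J\ll(\log m)^2$. Thus $Q$ and $S$ are both $m^{1/3+o(1)}$. Since $JQS^2=m$, the conditions \eqref{eq:QS} hold for large $m$.

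By inclusion and exclusion, at least $S/\kappa-2^{\omega(m)}$ integers in $[1,S]$ are coprime to $m$. For $q\in\QQ$, at most $S/q\le16kf\kappa$ of them are multiples of $q$. Therefore, for large $m$,
$$
|\cS_q|\ \ge\ 8kfQ-2^{\omega(m)}-16kf\kappa-1\ \ge\ 6kfQ .
$$
On the other hand, $b(q)\le kfQ$ by Lemma \ref{lem:AE}(a).

For large $m$, at most three primes greater than $Q/2$ divide $m$. The prime number theorem then gives $|\QQ|\ge Q/(3\log Q)\ge Q/\log m$. By Proposition \ref{prop:main},
$$
\rank H_m\ \ge\ 2kfQ\,|\QQ|\ \ge\ \frac{2Q^2}{\log m}\ \gg\ \frac{m^{2/3}}{\kappa^{4/3}J^{2/3}\log m}.
$$
The last denominator is $O\bigl((\log m)^{7/3}(\log\log m)^{4/3}\bigr)$, which proves the first bound. If $m$ is prime, then $\kappa\le2$ and $J\le J(\omega(f)+2)$, which proves the second.
\end{proof}

\section{The signature rank of circular units}

In this section we take $R=\BF_2$, $k=f=1$ and $g=1$, so that $\rank H_m=r(m)$.

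\subsection{Arbitrary conductors}

\begin{thm}\label{thm:sig}
For all sufficiently large $m$,
$$
\rho(m)\ge\frac{m^{2/3}}{(\log m)^3}.
$$
For large primes $p$, we have $\rho(p)\gg p^{2/3}/\log p$. The same bounds hold for the signature rank of the full unit group.
\end{thm}
\begin{proof}
Combine Theorem \ref{thm:rank} with the inequality $\rho(m)\ge r(m)-1$ of Lemma \ref{lem:sign}.
\end{proof}

\subsection{Prime conductors}
For a prime conductor, we can exhibit an explicit family of independent signatures which is longer than $\sqrt p$.

\begin{lem}\label{lem:farey}
Let $p$ be a prime and $2\le x<p$. Suppose that there are positive integers $t,q<x$ with $t,q\le p/x$ and $tq\equiv-p\pmod x$. Then there is an $a\in U_p$ such that
$$
\fl{\frac{ax'}p}-\fl{\frac{(a-1)x'}p}=\begin{cases}0&\text{if }1\le x'<x,\\1&\text{if }x'=x.\end{cases}
$$
\end{lem}
\begin{proof}
The integer $q$ is coprime to $x$. Choose $y$ with $0<y<x$ and $qy\equiv1\pmod x$. Then $a=(py+t)/x$ is an integer in $U_p$, and
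$$
\frac ap=\frac yx+\frac t{xp},\qquad\frac{a-1}p=\frac yx-\frac{x-t}{xp}.
$$
Thus the reduced fraction $y/x$ lies in $I=\bigl(\frac{a-1}p,\frac ap\bigr]$. The difference in the statement counts the integers $y'$ with $y'/x'\in I$. So it suffices to show that no fraction $y'/x'\ne y/x$ with $1\le x'\le x$ lies in $I$.

If $y'/x'>y/x$, the two fractions differ by at least $1/x^2$. This exceeds $t/(xp)$, because $tx\le p$ and $tx\ne p$. If $y'/x'<y/x$, put $d=yx'-y'x\ge1$. Then $x'\equiv dq\pmod x$ and $1\le x'\le x$, so $x'\le dq$. The fractions therefore differ by
$$
\frac d{xx'}\ge\frac1{xq}\ge\frac1p>\frac{x-t}{xp}.
$$
In both cases $y'/x'\notin I$.
\end{proof}

\begin{thm}\label{thm:initial}
Let $0<\epsilon<4/7$. For all sufficiently large primes $p$, the signatures of the units $\xi_x$ with $2\le x\le p^{4/7-\epsilon}$ are linearly independent over $\BF_2$.
\end{thm}
\begin{proof}
We first check that Lemma \ref{lem:farey} applies to every $x$ in this range. If $x^2<p$, take $q=1$ and let $t$ be the least positive residue of $-p$ modulo $x$. If $x^2>p$, put $T=\fl{p/x}<x$. Since $p\ge x^{7/4+\epsilon}$, we have $T\gg x^{3/4+\epsilon}$. The main term of \eqref{eq:hyp}, with $n=x$ and $c=-p$, is then at least $x^{1/2+2\epsilon-o(1)}$. So the required $t$ and $q$ exist when $p$ is large.

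Now consider the matrix over $\BF_2$ with entries $\fl{ax/p}+a(x-1)$, where $a\in U_p$ and $2\le x\le p^{4/7-\epsilon}$. By \eqref{eq:sign}, its columns are the signatures in question. Its row $a=1$ is $(x-1)_x$. Hence its row space contains $(\fl{ax/p})_x$ for all $0\le a<p$. By Lemma \ref{lem:farey}, every column index is the first nonzero position of some vector in the row space. The columns are therefore independent.
\end{proof}

In Theorem \ref{thm:rank} we bounded $b(q)$ trivially. However, $b(q)$ is itself essentially at most $\rho(q)$. Small signature ranks at small conductors thus force a large signature rank at a large conductor.

\begin{thm}\label{thm:limsup}
For every $0<\alpha<1/\sqrt2$, there are infinitely many primes $p$ with $\rho(p)\ge p^\alpha$.
\end{thm}
\begin{proof}
Suppose that $\rho(q)<q^\alpha$ for all large primes $q$. Let $m=p$ be a large prime, so that $J=J(2)$. Define $Q$ and $S$ by $S=8Q^\alpha$ and $JQS^2=p$. Then $Q\asymp p^{1/(1+2\alpha)}$, and \eqref{eq:QS} holds. Since $S<Q/2$, we have $|\cS_q|\ge S-2\ge6Q^\alpha$ for every $q\in\QQ$.

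Write $x=qx_1+x_2$ with $0\le x_2<q$. Then
$$
A_{s,q}(x)=\fl{ux/q}=ux_1+\fl{ux_2/q},\qquad 0<u<q .
$$
Together with Lemma \ref{lem:sign}, this shows that $b(q)\le r(q)+1\le\rho(q)+2\le2Q^\alpha$. Proposition \ref{prop:main} now gives
$$
\rho(p)+1\ \ge\ r(p)\ \ge\ Q^\alpha|\QQ|\ \gg\ p^{(1+\alpha)/(1+2\alpha)}/\log p .
$$
Since $2\alpha^2<1$, we have $(1+\alpha)/(1+2\alpha)>\alpha$. This contradicts $\rho(p)<p^\alpha$ for large $p$.
\end{proof}

\section{Non-vanishing of $L$-values modulo $\ell$}

Let $\ell$ be a prime, and fix an embedding of $\overline\BQ$ into $\overline\BQ_\ell$. Let $\OO$ be the valuation ring of $\overline\BQ_\ell$, with residue field $\overline\BF_\ell$. If $\lambda$ and $\chi$ are characters modulo $f$ and $m$, we regard $\lambda\chi$ as a character modulo $fm$.

\begin{thm}\label{thm:L}
Let $k,f\ge1$. There are positive constants $m_1$ and $c_1$, depending only on $k$ and $f$, with the following property. Let $\lambda$ be a Dirichlet character modulo $f$, let $m\ge m_1$ be coprime to $f$, and let $\ell$ be a prime with $\ell\nmid fm\varphi(m)$. Then the number $N$ of non-principal characters $\chi$ modulo $m$ with $L(1-k,\lambda\chi)\in\OO^\times$ satisfies
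$$
N\ge\frac{m^{2/3}}{(\log m)^3}.
$$
If $m$ is prime, then $N\ge c_1m^{2/3}/\log m$.
\end{thm}
\begin{proof}
For an integer $n$, put
$$
F(n)=\sum_{j=0}^{f-1}\lambda(j)\,P\Bigl(\Bigl\{\frac nm+\frac jf\Bigr\}\Bigr),\qquad
\Pi(n)=\sum_{j=0}^{f-1}\lambda(j)\,P\Bigl(\frac nm+\frac jf\Bigr).
$$
Both lie in $\OO$ by Lemma \ref{lem:P}(a), and $F(n)$ depends only on $n$ modulo $m$. Let $\overline F$ be the reduction of the matrix $(F(ax))_{a,x\in U_m}$ to $\overline\BF_\ell$.

We first compare $N$ with the rank of $\overline F$. Put $\widehat F(\chi)=\sum_{n\in U_m}\chi(n)F(n)$. The integers $nf+jm$, with $n$ modulo $m$ and $j$ modulo $f$, run over the residues modulo $fm$. If $\chi$ is non-principal, then so is $\lambda\chi$, and Lemma \ref{lem:P}(c) gives
$$
L(1-k,\lambda\chi)=-(fm)^{k-1}\lambda(m)\chi(f)\,\widehat F(\chi).
$$
The factor in front of $\widehat F(\chi)$ is a unit of $\OO$. Since $\ell\nmid\varphi(m)$, the reductions of the characters modulo $m$ form a basis of $\overline\BF_\ell^{\,U_m}$. Moreover, $\sum_xF(ax)\chi(x)=\overline\chi(a)\widehat F(\chi)$. Hence $\rank\overline F$ is the number of $\chi$ for which $\widehat F(\chi)$ is a unit. Discarding the principal character, we obtain
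\begin{equation}\label{eq:N}
N\ge\rank\overline F-1 .
\end{equation}

Next we compare $\overline F$ with $H_m$. For $n>0$, Lemma \ref{lem:P}(b) gives
$$
F(n)=\Pi(n)-\sum_{j=0}^{f-1}\lambda(j)\sum_{0<y'\le n/m+j/f}\Bigl(\frac nm+\frac jf-y'\Bigr)^{k-1}.
$$
The substitution $y=fy'-j$ is a bijection from the pairs $(j,y')$ in this sum to the integers $0<y\le fn/m$. Therefore
$$
F(n)=\Pi(n)-(fm)^{1-k}\sum_{0<y\le fn/m}\lambda(-y)\,(fn-my)^{k-1}.
$$
Take $R=\overline\BF_\ell$, and let $g(y)$ be the reduction of $\lambda(-y)$. The assumptions of Section 3 are satisfied, and for $n=ax$ the last sum reduces to $H_m(a,x)$.

Since $\Pi$ is a polynomial of degree at most $k$, the matrix $(\Pi(ax))_{a,x}$ has rank at most $k+1$ over $\overline\BQ_\ell$. Its entries lie in $\OO$ and its minors of size $k+2$ vanish, so its reduction also has rank at most $k+1$. Combining this with \eqref{eq:N}, we find
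$$
N\ge\rank H_m-k-2 .
$$
The result now follows from Theorem \ref{thm:rank}, whose constants do not depend on $R$ or $g$.
\end{proof}

\begin{remark}
For each $\chi$ counted by $N$, the value at $1-k$ of the primitive $L$-function attached to $\lambda\chi$ is also a unit. Indeed, that value lies in $\OO$ by Lemma \ref{lem:P}, and $L(1-k,\lambda\chi)$ is its product with Euler factors which lie in $\OO$.
\end{remark}

When $\ell\nmid\varphi(m)$, the module $\operatorname{Cl}(\BQ(\zeta_m))\otimes\OO$ is the direct sum of its $\chi$-components, on which $\sigma_a$ acts by $\chi(a)$.

\begin{cor}
Let $m$ be sufficiently large, and let $\ell$ be any prime with $\ell\nmid m\varphi(m)$. Then the $\chi$-component of $\operatorname{Cl}(\BQ(\zeta_m))\otimes\OO$ is zero for at least $m^{2/3}/(\log m)^3$ odd characters $\chi$ modulo $m$.
\end{cor}
\begin{proof}
By Stickelberger's theorem \cite[Theorem 6.10]{Wa}, the element $\sum_{a\in U_m}a\,\sigma_a^{-1}$ annihilates the class group. For non-principal $\chi$, it acts on the $\chi$-component by $\sum_aa\,\overline\chi(a)=-mL(0,\overline\chi)$. This number is zero if $\chi$ is even. If it is a unit, then $\chi$ is odd and the component vanishes. Apply Theorem \ref{thm:L} with $k=f=1$.
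\end{proof}

The exponent $2/3$ is the limit of Proposition \ref{prop:main} as long as $b(q)$ is bounded trivially. One then needs $S\gg Q$ and $QS^2\le m$, and there are at most $QS$ pairs $(s,q)$. A further idea seems necessary for the following questions.

\begin{question}
Is $\rho(m)\gg\varphi(m)$, or at least $\rho(m)\ge m^{1-o(1)}$?
\end{question}

\begin{question}
For a fixed odd prime $\ell$, is $L(0,\chi)$ an $\ell$-adic unit for a positive proportion of the characters $\chi$ modulo every large prime?
\end{question}

\end{document}
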